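\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathrm O}
\newcommand{\D}{\mathcal D}
\newcommand{\UU}{\mathcal U}
\newcommand{\MM}{\mathcal M}
\newcommand{\bR}{\mathbf R}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of finiteness for reflective modular forms]{A short proof of the finiteness of strongly reflective modular forms}
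\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Li and Wang recently proved that, up to conjugation and scalars, only finitely many reflective modular forms on $\mathrm O(n,2)$, $n\geq3$, have zero multiplicities below a given bound. Their proof rests on the convergence theorem for higher-rank lattices, hence on the Stuck--Zimmer theorem, and on volume estimates derived from Siegel's mass formula. We give a short proof of the full theorem that needs neither. Jensen's formula bounds the density of the zero mirrors from below. From this bound, the pigeonhole principle leaves finitely many lattices, and a commutator argument followed by a Euclidean algorithm leaves finitely many divisors on each lattice.
\end{abstract}

\maketitle

\section{Introduction}

Let $V_\R$ be a real quadratic space of signature $(n,2)$ with $n\geq3$. We fix one of the two components $\D$ of
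\[
\{[Z]\in\mathbb P(V_\R\otimes\C):\ (Z,Z)=0,\ (Z,\overline Z)<0\},
\]
and write $\D^\bullet$ for the cone above $\D$ and $G=\OO^+(n,2)$ for the group of isometries preserving $\D$. Given an even lattice $L\subset V_\R$ of full rank, let $\Gamma$ be a subgroup of finite index in $\OO^+(L)=G\cap\OO(L)$. A holomorphic function $F$ on $\D^\bullet$ is a \emph{modular form} of weight $k$ and character $\chi$ for $\Gamma$ if
\[
F(tZ)=t^{-k}F(Z)\quad(t\in\C^\times),\qquad F(\gamma Z)=\chi(\gamma)F(Z)\quad(\gamma\in\Gamma).
\]
We also admit $k\in\frac12\Z$ and multiplier systems $\chi$, by passing to a double cover of $\D^\bullet$.

A vector $v$ of positive norm determines a reflection and its \emph{mirror},
\[
\sigma_v(x)=x-\frac{2(x,v)}{(v,v)}v,\qquad \D_v=\{[Z]\in\D:\ (Z,v)=0\}.
\]
We call a non-constant form $F$ \emph{reflective} if every component of its divisor is a mirror $\D_v$ with $\sigma_v\in\Gamma$, and \emph{strongly reflective} if in addition its zeros are simple. Allowing $-\sigma_v\in\Gamma$ gives the same class of forms, because $-1$ can be adjoined to $\Gamma$.

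The main source of examples is Borcherds' construction of automorphic products \cite{Bor95,Bor98}. The holomorphic products of the lowest possible weight $n/2-1$, the \emph{singular weight}, are closely tied to generalized Kac--Moody algebras. This connection led to two finiteness questions in the 1990s.

\begin{problem}[{Borcherds \cite[Section 17]{Bor95}}]\label{problem}
Is the number of holomorphic automorphic products of singular weight finite?
\end{problem}

\begin{conjecture}[{Gritsenko--Nikulin \cite[Conjecture 2.5.5]{GN98}}]\label{conjecture}
Strongly reflective modular forms, and the lattices on which they live, fall into finitely many classes.
\end{conjecture}

Wang and Williams \cite[Theorem 2.1 and Lemmas 3.1--3.2]{WW23} reduced Problem~\ref{problem} to Conjecture~\ref{conjecture}. They showed that for $n\geq3$ every holomorphic automorphic product of singular weight is strongly reflective for a suitable pair $(L,\Gamma)$. For $n\geq4$, Ma \cite[Corollary 1.9]{Ma18} proved that the lattices carrying a reflective form with bounded multiplicities are finite in number up to scaling. Wang \cite[Theorem 1.2]{Wan23} showed that a reflective form forces $n\leq20$ or $n\in\{22,26\}$. Both questions were finally settled by Li and Wang, who proved the following theorem.

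\begin{theorem}[{\cite[Theorem 1.3]{LW26}}]\label{thm:main}
Let $N$ be a positive integer. Call two forms equivalent if one is a nonzero constant multiple of a translate of the other by an element of $\OO(n,2)$. As $n\geq3$, $L$, $\Gamma$, $k$ and $\chi$ vary, the reflective modular forms with all zero multiplicities at most $N$ fall into finitely many equivalence classes. In particular, so do the strongly reflective modular forms and the holomorphic automorphic products of singular weight.
\end{theorem}

The proof in \cite{LW26}, which is the only one we know of, has three deep inputs. The group $\Gamma$ is controlled by the convergence theorems of \cite{ABBGNRS17,AGN17}, which depend on the Stuck--Zimmer theorem \cite{SZ94}. The lattice $L$ is controlled by intersection theory on the Baily--Borel compactification, Hirzebruch--Mumford proportionality, and Ma's estimates for the local densities in Siegel's mass formula. The dimension $n$ is controlled by the classification in \cite{Wan23}, which uses the converse theorem for Borcherds products.

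We prove Theorem~\ref{thm:main} without any of these. Besides classical facts on arithmetic groups, lattices and modular forms, we use only the integrability of the logarithm of the Petersson norm \cite{Bru04}. As in \cite{LW26}, the assertion on automorphic products follows from the first assertion by \cite{WW23}. We do not recover the explicit volume estimate of \cite{LW26} or the sharp range of $n$, and the theorem needs neither.

Here is the plan of the proof. Let $R_F$ be the set of unit normals to the zero mirrors of $F$. It has a density $\kappa(R_F)$ in the quadric $(v,v)=1$, and Jensen's formula on a random disc gives (see Lemma~\ref{lem:jensen})
\begin{equation}\label{eq:density}
\kappa(R_F)\geq\delta_n/N,\qquad\text{where $\delta_n>0$ depends only on $n$}.
\end{equation}

Suppose first that $L$ is fixed and carries infinitely many inequivalent forms. By \eqref{eq:density} and the pigeonhole principle, infinitely many of their groups contain, after conjugation, one and the same subgroup $\Delta_0$, generated by a lattice of translations at a cusp and one further element (Lemma~\ref{lem:recurrence}). We make no attempt to bound the index of $\Delta_0$. It is enough that $\Delta_0$ has finitely many orbits on the mirrors of $L$, and this follows from a Euclidean algorithm (Lemma~\ref{lem:euclid}).

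Next let $L$ vary. By \eqref{eq:density}, a random zero mirror has, with probability at least $1/2$, a non-orthogonal zero mirror at bounded distance. The pigeonhole principle then yields a basis $v_0,\ldots,v_{n+1}\in R_F$ of $V_\R$ with (see Lemma~\ref{lem:basis})
\begin{equation}\label{eq:basis}
(v_0,v_i)\neq0,\qquad |(v_i,v_j)|\leq B(n,N)\qquad(0\leq i,j\leq n+1).
\end{equation}
Up to similarity, only finitely many lattices are preserved by the reflections in such a basis. Finally, a Fourier--Jacobi expansion at a cusp containing the Leech lattice bounds $n$ (Proposition~\ref{prop:dimension}).

We keep from \cite{LW26} the division into these three parts, the use of invariant random subgroups, and the final count of divisors. The sources of the other ideas are named where they are used.

\section{Mirror densities and a Euclidean algorithm}\label{sec:fixed}

This section proves \eqref{eq:density} and then the theorem for a fixed lattice. We begin with the general facts on which we rely.

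\begin{itemize}
\item[(F1)] Let $M$ be an indefinite rational lattice of rank at least three. Then $\OO(M)$ has finite covolume in $\OO(M\otimes\R)$, is cocompact if $M$ is anisotropic, and has finitely many orbits on the vectors of $M$ of a given nonzero norm \cite{BH62}. By Borel density \cite[Section 4.5]{Mor15}, every nonzero proper subspace of $M\otimes\R$ has an infinite $\OO(M)$-orbit. In rank at least five, $M$ is isotropic by Meyer's theorem.
\item[(F2)] For $n\geq3$, characters and multiplier systems of $\Gamma$ have finite order, since $\Gamma$ has finite abelianization \cite[Chapter 1]{BHV08}. By the Koecher principle, modular forms are holomorphic at the cusps, and those of weight $k\leq0$ are constant. Hence a non-constant form has $k\geq\frac12$, and two forms on the same lattice with the same divisor are proportional.
\item[(F3)] For $n\geq3$ and any modular form $F\neq0$, the logarithm of the Petersson norm $\|F\|(Z)=|F(Z)|\,|(Z,\overline Z)|^{k/2}$ is integrable on $\Gamma\backslash\D$. This is \cite[Theorem 2]{Bru04}, applied to a power of $F$ and a sufficiently small subgroup of finite index.
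\end{itemize}

Put $V=L\otimes\Q$ and $\Lambda=\OO^+(L)$. The quadric $Q=\{v\in V_\R:(v,v)=1\}$ is homogeneous under $G$. It carries an invariant measure $dv$ of infinite total volume, which we fix for each $n$. For a reflective form $F$ on $L$, set
\[
R_L=\{v\in Q:\ \sigma_v\in\Lambda\},\qquad R_F=\{v\in Q:\ F\text{ vanishes on }\D_v\}\subset R_L.
\]
If $l\in L$ is primitive and $\sigma_l\in\Lambda$, then
\begin{equation}\label{eq:root}
2l/(l,l)\in L^\vee,\qquad\text{and therefore}\qquad (l,l)\mid 2\det L,
\end{equation}
where $L^\vee$ is the dual lattice. In particular, $\Lambda\backslash R_L$ is finite.

Let $R\subset R_L$ be nonempty and $\Gamma$-invariant. We regard $\bR=g^{-1}R$ as a random subset of $Q$, where $\Gamma g$ is distributed according to the invariant probability measure on $\Gamma\backslash G$, and we write $\bE$ for the expectation. The next lemma is the usual unfolding identity, known in probability as Campbell's formula.

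\begin{lemma}\label{lem:unfold}
There are a number $0<\kappa(R)<\infty$ and, for each $v\in Q$, a probability measure $\bP_v$ on $\{\Gamma g: v\in g^{-1}R\}$, with expectation $\bE_v$, such that
\begin{equation}\label{eq:unfold}
\bE\sum_{v\in\bR}\Phi(v,\bR)=\kappa(R)\int_Q\bE_v\,\Phi(v,\bR)\,dv
\end{equation}
for all measurable $\Phi\geq0$. For $h\in G$, the law of $h\bR$ under $\bP_v$ is the law of $\bR$ under $\bP_{hv}$.
\end{lemma}

\begin{proof}
Let $w$ run through representatives of the finite set $\Gamma\backslash R$, and let $\Gamma_w\subset G_w$ be the stabilizers. The maps $\Gamma_wg\mapsto(g^{-1}w,\Gamma g)$ identify $\bigsqcup_w\Gamma_w\backslash G$ with the set of pairs $(v,\Gamma g)$ such that $v\in g^{-1}R$. Integrate $\Phi$ against Haar measure on this set. Projecting to $\Gamma\backslash G$ gives the left side of \eqref{eq:unfold}. Projecting to $Q$ gives the right side, because the fibers are copies of $\bigsqcup_w\Gamma_w\backslash G_w$, have finite volume by (F1), and are permuted by $G$ together with their measures.
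\end{proof}

We call $\kappa(R)$ the \emph{density} of $R$. It equals $\bE|\bR\cap\Omega|$ for any $\Omega\subset Q$ of volume one. Hence it does not depend on the choice of $\Gamma$, it is linear in the indicator function of $R$, and $\kappa(\gamma R)=\kappa(R)$ for $\gamma\in\Lambda$. The following bound takes the place of the degree formulas \cite[Theorem 1]{Bru04} and \cite[Lemma 2.6]{LW26}.

\begin{lemma}\label{lem:jensen}
Every reflective form $F$ with zero multiplicities at most $N$ satisfies \eqref{eq:density}.
\end{lemma}

\begin{proof}
Fix pairwise orthogonal vectors $a_1,a_2,b_1,b_2$ of norms $-1,-1,1,1$ with $Z_0=a_1+ia_2\in\D^\bullet$, and put $Z_1=(b_1+ib_2)/2$. The vector $Z(\zeta)=Z_0+\zeta Z_1$ is isotropic and $(Z(\zeta),\overline{Z(\zeta)})=-2+|\zeta|^2/2$, so it lies in $\D^\bullet$ for $|\zeta|<2$. By (F3), $\log\|F\|$ has a finite mean $A$ on $\Gamma\backslash\D$, and
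\[
\bE\log|F(gZ(\zeta))|=A-\tfrac k2\log\bigl(2-|\zeta|^2/2\bigr).
\]
For almost every $g$ we have $F(gZ_0)\neq0$. The zeros of $\zeta\mapsto F(gZ(\zeta))$ are then of the form $-(Z_0,v)/(Z_1,v)$ with $v\in\bR$, and each $v$ contributes multiplicity at most $N$. We apply Jensen's formula on the unit disc, take expectations, and use \eqref{eq:unfold}:
\[
\frac k2\log\frac43\leq N\,\bE\sum_{v\in\bR}f(v)=N\kappa(R_F)\int_Qf(v)\,dv,\qquad f(v)=\log^+\left|\frac{(Z_1,v)}{(Z_0,v)}\right|.
\]
On $Q$ we have $4|(Z_1,v)|^2\leq1+|(Z_0,v)|^2$. Thus $f$ is supported in the compact set $|(Z_0,v)|^2\leq1/3$ and has only a logarithmic singularity. Its integral is therefore finite, and it depends only on $n$. Since $k\geq\frac12$, the lemma follows.
\end{proof}

We turn to subgroups of $\Lambda$. For an isotropic vector $c\neq0$ and $y\in c^\perp$, the Eichler transformation
\begin{equation}\label{eq:eichler}
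t_y(x)=x+(x,c)y-(x,y)c-\tfrac12(y,y)(x,c)c
\end{equation}
depends only on $y$ modulo $c$. These \emph{translations at $c$} are exactly the isometries that fix $c$ and act trivially on $c^\perp/\langle c\rangle$. They satisfy $t_yt_z=t_{y+z}$, and $pt_yp^{-1}=t_{py}$ whenever $pc=c$. For $c\in L$ and $\Delta\leq\Lambda$, let $T_c(\Delta)$ be the span of $\{y:t_y\in\Delta\}$ in the rational space $c^\perp/\Q c$. Note that $T_c(\Lambda)$ is the whole space. We call $\Delta$ \emph{Euclidean} if, for some isotropic $c\in L$ and some $b\in\Delta$,
\begin{equation}\label{eq:euclidean}
(bc,c)\neq0\qquad\text{and}\qquad T_c(\Delta)=c^\perp/\Q c.
\end{equation}

Let $\Sub(\Lambda)\subset\{0,1\}^\Lambda$ be the compact space of subgroups of $\Lambda$. The next lemma produces unipotent elements by recurrence and commutators. This method is familiar from work on characters and invariant random subgroups of non-uniform lattices; compare \cite{Bek07,BBT17,DGGHL25}.

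\begin{lemma}\label{lem:recurrence}
Let $\mu$ be a conjugation-invariant probability measure on $\Sub(\Lambda)$ with $\mu\{\Delta:\sigma_v\in\Delta\}>0$ for some $v\in R_L$. Then $\mu\{\Delta:\Delta\supset\Delta_0\}>0$ for some finitely generated Euclidean subgroup $\Delta_0$.
\end{lemma}

\begin{proof}
Call a finite set $S\subset\Lambda$ \emph{frequent} if $\mu\{\Delta\supset S\}>0$. If $S$ is frequent and $h_1,h_2,\ldots\in\Lambda$, then the events $\Delta\supset h_iSh_i^{-1}$ all have the same positive probability. So for every $m$, some $m$ of them occur together with positive probability. Taking $m=2$ and conjugating, we find that
\begin{equation}\label{eq:pigeon}
S\cup hSh^{-1}\ \text{ is frequent for some $h=h_i^{-1}h_j$ with $i\neq j$}.
\end{equation}

We first choose $b$ and $c$. The orbit $\Lambda v$ is infinite by (F1), so some $n+1$ distinct conjugates of $\sigma_v$ form a frequent set. Their unit normals cannot be pairwise orthogonal. Let $u,u'$ be two of them with $(u,u')\neq0$, and put $b=\sigma_u\sigma_{u'}$. Then $\{b\}$ is frequent. The two reflections do not commute and have common fixed vectors, so $b^2$ is not a scalar. For isotropic $c$ we have
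\[
(bc,c)=-2(c,u)^2+4(u,u')(c,u)(c,u')-2(c,u')^2.
\]
Hence the isotropic vectors with $(bc,c)=0$ or $b^2c\in\R c$ lie in finitely many proper subspaces. Since $V$ is isotropic, its isotropic vectors are Zariski dense in the isotropic cone. We may therefore choose an isotropic $c\in L$ with $(bc,c)\neq0$ and $b^2c\notin\Q c$. The hyperbolic plane $\Pi=\Q c+\Q bc$ has just two isotropic lines, and $(b^2c,bc)\neq0$, so $b^2c\notin\Pi$.

Let $H\subset\Lambda$ be the pointwise stabilizer of $\Pi$. It has finite index in $\OO(L\cap\Pi^\perp)$, so by (F1) the orbit $Hb^2c$ is infinite. By \eqref{eq:pigeon}, there is $h\in H$ such that $hb^2c\neq b^2c$ and $\{b,hbh^{-1}\}$ is frequent. The element $p=b^{-1}hbh^{-1}$ fixes $c$ and moves $bc$, and $\{b,p\}$ is frequent.

If $p$ acts trivially on $c^\perp/\Q c$, it is a nontrivial translation. Otherwise, take $z\in c^\perp/\Q c$ with $t_z\in\Lambda$ and $pz\neq z$, and apply \eqref{eq:pigeon} to $\{b,p\}$ with $h_i=t_{iz}$. For some $m\neq0$, the nontrivial translation
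\[
t_{mz}\,p\,t_{-mz}\,p^{-1}=t_{m(z-pz)}
\]
then forms a frequent set with $b$. In both cases, with positive probability $b\in\Delta$ and $T_c(\Delta)\neq0$.

There are only countably many rational subspaces, so $\mu\{b\in\Delta,\ T_c(\Delta)=T\}>0$ for some $T\neq0$. The events $T_c(\Delta)=T'$, for $T'$ in the $H$-orbit of $T$, are disjoint and have the same positive probability. This orbit is therefore finite, and (F1) gives $T=c^\perp/\Q c\simeq\Pi^\perp$. Thus $\Delta$ is Euclidean with positive probability. Every Euclidean group contains a finitely generated one, and there are only countably many of those.
\end{proof}

The next lemma is the division step of our algorithm. It can be deduced from the theorems of Guivarc'h--Starkov \cite{GS04} and Muchnik \cite{Muc05} on invariant subsets of tori. We give a direct proof by an easy case of the minimal-set argument that Margulis used for the Oppenheim conjecture (see \cite{DM90}).

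\begin{lemma}\label{lem:division}
Let $K$ be a rational lattice of signature $(n-1,1)$ with $n\geq3$, and let $I\subset\R$ be a nonempty bounded open interval. Then the set
\[
X=\{x\in K_\R:\ (y,y)\notin I\text{ for all }y\in x+K\}
\]
is finite modulo $K$.
\end{lemma}

\begin{proof}
Let $X^*$ be the set of $x\in X$ such that no neighborhood of $x$ in $X$ lies on a line. Both $X$ and $X^*$ are closed and invariant under $\OO(K)\ltimes K$. It suffices to show that $X^*$ is empty. Indeed, near each of its accumulation points $X$ then lies on a unique line. The direction of this line is locally constant on the set of accumulation points, which is compact modulo $K$. So only finitely many directions occur, and $\OO(K)$ permutes them. By (F1) there are none, and $X/K$ is finite.

Suppose that $X^*\neq\emptyset$. The \emph{grids} $h(x+K)$, with $h\in\OO(K_\R)$ and $x\in K_\R$, form a torus bundle over $\OO(K_\R)/\OO(K)$. Those with $x\in X$ and those with $x\in X^*$ form closed $\OO(K_\R)$-invariant subsets $\mathcal X$ and $\mathcal X^*$. Choose an isotropic vector $e\neq0$ in $K_\R$, rational if possible, and let $\UU\subset\OO(K_\R)$ be the group of Eichler transformations at $e$. If $e$ is rational, then $\UU\cap\OO(K)$ is cocompact in $\UU$. If not, the whole bundle is compact by (F1). Either way, $x+K$ has a relatively compact $\UU$-orbit. Hence $\mathcal X^*$ contains a nonempty compact $\UU$-invariant set $\MM$ that is minimal, so that every $\UU$-orbit in $\MM$ is dense.

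Fix a grid $\Xi\in\MM$. By the definition of $X^*$, there are vectors $\eps_i\to0$ outside $\R e$ with $\Xi+\eps_i\in\mathcal X$. As $n\geq3$, formula \eqref{eq:eichler} shows that $\UU$ fixes no vector outside $\R e$. So $\UU\eps_i$ contains a non-constant polynomial path starting at $\eps_i$. Fix $r>0$ and stop each path when it first meets the Euclidean sphere of radius $r$. A subsequence converges in the Hausdorff metric to a connected set $J$ that contains $0$ and meets the sphere.

Each $d\in J$ is a limit of vectors $u_i\eps_i$ with $u_i\in\UU$. Thus $(d,d)=(d,e)=0$, and in Lorentzian signature this forces $d\in\R e$. Along a subsequence $u_i\Xi\to\Xi'\in\MM$, so $\Xi'+d\in\mathcal X$. Since $\UU$ fixes $d$ and $\UU\Xi'$ is dense in $\MM$, it follows that $\Xi+d\in\mathcal X$.

Now $J$ is a segment of $\R e$ and $r$ is arbitrary. After replacing $e$ by $-e$ if necessary, we obtain $\Xi+se\in\mathcal X$ for all $s\geq0$. The open cone $\{(y,y)>0,\ (y,e)<0\}$ is nonempty, so $\Xi$ contains a vector $y$ with $(y,y)>\sup I$ and $(y,e)<0$. Then $(y+se,y+se)=(y,y)+2s(y,e)$ lies in $I$ for some $s>0$, a contradiction.
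\end{proof}

Euclidean subgroups in fact have finite index, by the theorems of Tits, Vaserstein, Raghunathan and Venkataramana on unipotent generators (see \cite{Ven22}). We need only the following weaker statement, which is much easier.

\begin{lemma}\label{lem:euclid}
A Euclidean subgroup $\Delta\leq\Lambda$ has finitely many orbits on $R_L$.
\end{lemma}

\begin{proof}
By \eqref{eq:root}, it suffices to treat the vectors $w\in L$ of a fixed norm $d>0$. Take $b$ and $c$ as in \eqref{eq:euclidean}, and put $c'=bc$, $\beta=(c,c')$ and $\Pi=\Q c+\Q c'$. Then $K=\{y\in\Pi^\perp:t_y\in\Delta\}$ is a lattice of signature $(n-1,1)$. Consider the integers $a=(w,c)$ and $a'=(w,c')$. If $a\neq0$, we can write
\begin{equation}\label{eq:coordinates}
w=\frac{a'c+ac'}{\beta}+ax\quad(x\in\Pi^\perp),\qquad
\frac{a'}{a}=\frac{\beta d}{2a^2}-\frac\beta2(x,x).
\end{equation}
So $a$ and $x$ determine $w$. The translation $t_y$ keeps $a$ and replaces $x$ by $x+y$. Since $ax$ lies in the projection of $L$ to $\Pi^\perp$, each value $a\neq0$ occurs in only finitely many $\Delta$-orbits.

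The orbit $\Delta c$ contains $c$ and all $t_yc'$ with $y\in K$, so it spans $V$. Hence every orbit contains a vector with $a\neq0$. Choose such a vector $w$ with $|a|$ minimal in its orbit. It remains to bound $|a|$, and we may assume $|\beta d|/(2a^2)<1/3$. If some $y\in K$ satisfied
\[
\tfrac13<-\tfrac\beta2(x+y,x+y)<\tfrac23,
\]
then \eqref{eq:coordinates} would give $0<(t_yw,c')/a<1$. This contradicts minimality, because $(t_yw,c')=(b^{-1}t_yw,c)$. By Lemma~\ref{lem:division}, after a translation $x$ therefore belongs to a fixed finite set of rational vectors. Then $d/a=2a'/\beta+a(x,x)$ is a nonzero rational number with bounded denominator, and this bounds $|a|$.
\end{proof}

\begin{proposition}\label{prop:fixed}
Fix $L$ and $N$. The reflective forms for finite-index subgroups of $\OO^+(L)$ with zero multiplicities at most $N$ fall into finitely many equivalence classes.
\end{proposition}

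\begin{proof}
Suppose that $F_1,F_2,\ldots$ are pairwise inequivalent such forms, with groups $\Gamma_i$. Let $\mu_i$ be the law of $\gamma^{-1}\Gamma_i\gamma$ for a uniformly chosen coset $\Gamma_i\gamma\in\Gamma_i\backslash\Lambda$, and let $v_1,\ldots,v_s$ represent $\Lambda\backslash R_L$. The average of the indicator functions of the sets $\gamma^{-1}R_{F_i}$ is a $\Lambda$-invariant function on $R_L$. Since $F_i$ is reflective, its value at $v_j$ is at most $\mu_i\{\sigma_{v_j}\in\Delta\}$. Taking densities and using Lemma~\ref{lem:jensen}, we get the counterpart of \cite[Proposition 2.7]{LW26}:
\[
\delta_n/N\leq\kappa(R_{F_i})\leq\sum_{j=1}^s\kappa(\Lambda v_j)\,\mu_i\{\sigma_{v_j}\in\Delta\}.
\]

Pass to a subsequence along which $\mu_i$ converges weakly to a measure $\mu$. For finite $S\subset\Lambda$ the set $\{\Delta\supset S\}$ is open and closed, so $\mu_i\{\Delta\supset S\}\to\mu\{\Delta\supset S\}$. Hence Lemma~\ref{lem:recurrence} applies to $\mu$, and the resulting group $\Delta_0$ satisfies $\mu_i\{\Delta\supset\Delta_0\}>0$ for all large $i$. In other words, $\Delta_0$ preserves the divisor of $F_i|\gamma_i$ for some $\gamma_i\in\Lambda$. By Lemma~\ref{lem:euclid}, only finitely many $\Delta_0$-invariant divisors are supported on the mirrors $\D_v$, $v\in R_L$, with multiplicities in $\{0,\ldots,N\}$. So two of the forms $F_i|\gamma_i$ have the same divisor. By (F2) they are proportional, a contradiction.
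\end{proof}

\section{Bounded configurations of mirrors}\label{sec:lattices}

In this section $n$ and $N$ are fixed and the lattice varies. Recovering a lattice from a connected set of mirrors with bounded Gram matrix is a method of Vinberg and Nikulin in the theory of hyperbolic reflection groups (see \cite{Nik81}). Points close to many mirrors also underlie the recent finiteness proofs \cite{FH22,Rai22} in that theory. Here the configuration comes from the density bound alone.

Let $F$ be a reflective form with zero multiplicities at most $N$, and apply Lemma~\ref{lem:unfold} to $R=R_F$. Call $v,w\in Q$ \emph{neighbors} if $w\neq\pm v$ and $(v,w)\neq0$. Fix a base point $o\in Q$.

\begin{lemma}\label{lem:neighbor}
There is a compact set $\Omega\subset Q$, depending only on $n$ and $N$, such that
\[
\bP_o(\text{$o$ has a neighbor in $\bR\cap\Omega$})\geq1/2.
\]
\end{lemma}

\begin{proof}
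Choose a compact set $C\subset G$ such that $\Omega'=Co$ has volume at least $4nN/\delta_n$. Then $\kappa(R_F)\vol(\Omega')\geq4n$ by Lemma~\ref{lem:jensen}. The points of $\bR\cap\Omega'$ with no neighbor in $\bR\cap\Omega'$ are pairwise orthogonal or opposite, so there are at most $2n$ of them. By \eqref{eq:unfold},
\[
\kappa(R_F)\int_{\Omega'}\bP_v(\text{$v$ has no neighbor in $\bR\cap\Omega'$})\,dv\leq2n.
\]
Thus the integrand is at most $1/2$ at some point $v=ho$ with $h\in C$. Translating by $h^{-1}$ shows that $\Omega=C^{-1}\Omega'$ has the required property.
\end{proof}

The law of $\bR$ under $\bP_o$ is invariant under the stabilizer $G_o$. This lets us turn one neighbor into many.

\begin{lemma}\label{lem:basis}
The set $R_F$ contains a basis $v_0,\ldots,v_{n+1}$ of $V_\R$ that satisfies \eqref{eq:basis}, with a constant $B=B(n,N)$.
\end{lemma}

\begin{proof}
Let $W=o^\perp$, and let $\bar w$ denote the projection of $w$ to $W$. Fix a basis $e_1,\ldots,e_{n+1}$ of $W$ consisting of isotropic vectors. Let $\Omega_j$ be the set of neighbors $w\in\Omega$ of $o$ for which $|(w,e_j)|=\max_l|(w,e_l)|$. This maximum is positive because $\bar w\neq0$, and $\bar w/(w,e_j)$ is bounded on $\Omega_j$. By Lemma~\ref{lem:neighbor}, there is an index $j$ with
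\[
\bP_o(\bR\cap\Omega_j\neq\emptyset)\geq\frac1{2(n+1)}.
\]

Put $s=2(n+1)^2$. The isotropic cone of $W$ is not covered by finitely many hyperplanes, so we can choose isotropic vectors $f_1,\ldots,f_s\in W$ with $(f_i,e_j)=1$, any $n+1$ of which are linearly independent. For $\rho>0$, let $h_i\in G_o$ multiply $f_i$ by $\rho$, multiply $e_j$ by $\rho^{-1}$, and fix the vectors orthogonal to both. As $\rho\to\infty$,
\[
\frac{h_i\bar w}{\rho\,(w,e_j)}\longrightarrow f_i\qquad\text{uniformly for }w\in\Omega_j.
\]
Fix $\rho$ so large that any $n+1$ vectors taken from sets $h_i\Omega_j$ with distinct indices $i$ have linearly independent projections to $W$. These choices depend only on $n$, $N$ and $j$.

Under $\bP_o$, the expected number of indices $i$ for which $\bR$ meets $h_i\Omega_j$ is at least $s/(2n+2)=n+1$. So some translate $g^{-1}R_F$ contains $o$ and meets $n+1$ of these sets. Thus it contains a basis of $V_\R$ made of $o$ and $n+1$ neighbors of $o$ in the compact set $\bigcup_ih_i\Omega$. Applying $g$ gives the lemma.
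\end{proof}

\begin{proposition}\label{prop:lattices}
Fix $n\geq3$ and $N$. Up to scaling and the action of $G$, only finitely many lattices $L\subset V_\R$ carry a reflective form with zero multiplicities at most $N$.
\end{proposition}

\begin{proof}
Take $v_0,\ldots,v_{n+1}$ as in Lemma~\ref{lem:basis}, and let $L'$ be the real multiple of $L$ with $L'\cap\R v_0=\Z v_0$. The vectors
\[
w_i=(1-\sigma_{v_i})v_0=2(v_0,v_i)v_i\qquad(0\leq i\leq n+1)
\]
form a basis of a sublattice $M\subset L'$. For $x\in L'$, the vector
\[
(1-\sigma_{v_0})(1-\sigma_{v_i})x=2(x,w_i)\,v_0
\]
lies in $L'$, so $2(x,w_i)\in\Z$. Therefore $M\subset L'\subset\frac12M^\vee$, and the numbers $(w_i,w_j)$ lie in $\frac12\Z$. They are bounded by $4B^3$. This leaves finitely many $M$ up to isometry, and finitely many $L'$ for each $M$. Since $G$ has index two in $\OO(n,2)$, the proposition follows.
\end{proof}

\section{Finiteness of reflective modular forms}\label{sec:finiteness}

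It remains to bound $n$. One could quote \cite[Theorem 1.2]{Wan23}, as is done in \cite{LW26}, but any bound will do, and a crude one is quick to prove. We combine a classical reduction of lattices (see \cite[Section 3.1]{Ma18}) with the obstruction at a one-dimensional cusp used in \cite{Loo03,Wan23}.

Let $U$ be the even unimodular lattice of signature $(1,1)$. We use Nikulin's splitting criterion \cite[Corollary 1.13.5]{Nik80} in the following form. Let $S$ be an even indefinite lattice whose Gram matrix has rank at least $r$ modulo every prime. If $r\geq3$, then $U$ is an orthogonal summand of $S$. If $r\geq9$ and the positive index of $S$ is at least $8$, then so is $E_8$.

\begin{proposition}\label{prop:dimension}
There is no reflective modular form when $n\geq64$.
\end{proposition}

\begin{proof}
Suppose that $F$ is reflective for $\Gamma$ and $n\geq64$. After taking a power, we may assume that $F$ has integral weight and trivial character. By (F2) there is a vector $v\in R_F$.

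Among the $\Gamma$-invariant integral lattices of full rank in $V_\R$, choose $M$ with $|\det M|$ minimal. If $M$ has rank $r$ modulo a prime $p$, then $\sqrt p\,(M^\vee\cap p^{-1}M)$ is integral and $\Gamma$-invariant, with determinant $p^{2r-n-2}\det M$. Hence $r\geq n/2+1$. We replace $L$ by the even sublattice of $M$; as $\Gamma$ has finite covolume, it still has finite index in $\OO^+(L)$. The image of $S=L\cap v^\perp$ in $M/pM$ has codimension at most two, so $S$ has rank at least $n/2-3\geq29$ modulo every prime. By Nikulin's criterion, $S$ splits off three copies of $E_8$ and then two copies of $U$. Now $2U\oplus3E_8\simeq2U\oplus\Lambda_{24}$, where $\Lambda_{24}$ is the Leech lattice. Thus
\[
L=2U\oplus L_0,\qquad L_0=\Lambda_{24}\oplus L_1,\qquad v\in L_1\otimes\R,
\]
with $L_1$ positive definite.

For suitable standard bases $e_1,f_1$ and $e_2,f_2$ of the two copies of $U$, the points of $\D$ are represented by
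\[
Z=f_1+\tau f_2+\mathfrak z-\omega e_2+\bigl(\tau\omega-\tfrac12(\mathfrak z,\mathfrak z)\bigr)e_1,
\]
where $\mathfrak z\in L_0\otimes\C$, $\operatorname{Im}\tau>0$ and $2\operatorname{Im}\tau\operatorname{Im}\omega>(\operatorname{Im}\mathfrak z,\operatorname{Im}\mathfrak z)$. Fix a generic $\tau$, and let $\phi(\mathfrak z)e^{2\pi im\omega}$ be the first nonzero term of the Fourier expansion of $F$ in $\omega$. Invariance under translations at $e_1$ and $e_2$ gives
\[
\phi(\mathfrak z+\lambda)=\phi(\mathfrak z),\qquad
\phi(\mathfrak z+\tau\lambda)=e^{-\pi im(\tau(\lambda,\lambda)+2(\lambda,\mathfrak z))}\phi(\mathfrak z)
\]
for $\lambda$ in a sublattice of finite index in $L_0$. Since $\phi$ vanishes where $(\mathfrak z,v)=0$, Liouville's theorem shows that $m\neq0$. Choose such a $\lambda\neq0$ in $\Lambda_{24}$, and choose $\mathfrak z_0$ with $\phi(\mathfrak z_0)\neq0$. Then $\zeta\mapsto\phi(\mathfrak z_0+\zeta\lambda)$ is a theta function of nonzero degree, so it has a zero. By Hurwitz's theorem, for $\operatorname{Im}\omega$ large there is a bounded $\zeta=\zeta(\omega)$ with
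\begin{equation}\label{eq:hurwitz}
F(\tau,\mathfrak z_0+\zeta\lambda,\omega)=0,\qquad F(\tau,\mathfrak z_0,\omega)\neq0.
\end{equation}

Let $Z$ be the first of these two points. By \eqref{eq:root} and the evenness of $L$, it lies on a zero mirror $\D_l$ with $l\in L^\vee$ and $(l,l)\leq2$. The real vectors orthogonal to $Z$ form a positive definite space containing $l$, and the projection of $e_j$ to this space has norm $2|(e_j,Z)|^2/|(Z,\overline Z)|$. This tends to zero as $\operatorname{Im}\omega\to\infty$. By the Cauchy--Schwarz inequality, the integers $(l,e_1)$ and $(l,e_2)$ vanish when $\operatorname{Im}\omega$ is large. Then
\[
l\in\Z e_1\oplus\Z e_2\oplus\Lambda_{24}\oplus L_1^\vee.
\]
The component of $l$ in $\Lambda_{24}$ has norm at most two, so it is zero. The equation of $\D_l$ therefore does not involve $\zeta$, which contradicts \eqref{eq:hurwitz}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
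By Proposition~\ref{prop:dimension}, we may fix $n$. Scaling a lattice does not change its orthogonal group. So by Proposition~\ref{prop:lattices}, every reflective form with zero multiplicities at most $N$ is equivalent to such a form on one of finitely many lattices. By Proposition~\ref{prop:fixed}, each of these lattices contributes finitely many classes. The case $N=1$ covers the strongly reflective forms, and by \cite{WW23} these include the holomorphic automorphic products of singular weight.
\end{proof}

\end{document}
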